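\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lbr}{[\hspace{-1.5pt}[}
\newcommand{\rbr}{]\hspace{-1.5pt}]}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ttt}{\mathtt t}
\newcommand{\HF}{\mathbf H_F}
\newcommand{\WHF}{\hat{\mathbf H}_F}

\title[The structure theorem of the formal affine Hecke algebra]
{A short proof of the structure theorem of the formal affine Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

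\begin{abstract}
We give an elementary proof of Zhong's structure theorem, which describes the
formal affine Hecke algebra by its action on the formal group algebra and gives
it a basis indexed by the Weyl group. We bound poles by taking commutators, and
then read off one leading coefficient. The torsion index is not used, and the
hypothesis on it is removed from the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix a formal group law $F$ over a commutative ring $R$, and a root datum with
Weyl group $W$. Starting from the formal group algebra of \cite{CPZ}, Hoffnung,
Malag\'on-L\'opez, Savage and Zainoulline \cite{HMSZ} constructed the formal
affine Hecke algebra $\HF$. It is generated by a version $S$ of the formal group
algebra and by elements $T_1,\dots,T_n$. These need not satisfy the braid
relations, so it is not obvious that their products $T_{I_w}$ along chosen
reduced sequences span $\HF$ over $S$. Zhong \cite[Theorem 4.10]{Zh} proved that
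they form a basis. He proved moreover that a combination of the $T_{I_w}$ whose
coefficients have poles along the roots lies in $\HF$ as soon as it maps $S$
into $S$.

The proof in \cite{Zh} follows \cite{CPZ} and \cite{CZZ}. It starts from the
braid type relations of \cite{HMSZ} and from Demazure's element $u_0$ attached
to the torsion index $\ttt$ \cite{Dem}. It compares the $T_i$ with divided
differences on an associated graded ring, inverts a $|W|\times|W|$ matrix over
an enlarged coefficient ring, and descends to $S$. For a modified algebra, Zhao
and Zhong \cite{ZZ} have a structure theorem that also assumes $\ttt$ regular.
Calm\`es, Zainoulline and Zhong \cite[\S\S3--4]{CZZ2} avoid $u_0$ in the
structure theorem of the Demazure algebra, by extending a general position
argument of Kostant and Kumar \cite{KK} to prime ideals of $S$. They need $R$ to
be a domain of characteristic $0$, and this does not cover Zhong's theorem. For
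instance, the theorem applies to the additive law over $\mathbb F_3$ in type
$A_2^{sc}$, where all the roots define the same divisor.

The purpose of this paper is to prove the whole theorem by a direct argument
(Theorem \ref{thm:main}). The point is that an operator $f=\sum f_w\de_w$
preserving $S$ has at most simple poles (Proposition \ref{prop:poles}). To see
this, we remove all terms of $f$ but one by replacing $f$ repeatedly by
$fx_\la-x_{v\la}f$; Minkowski's lemma tells us which $\la$ to take. The theorem
then follows by looking at the coefficient of the longest element of $W$. We use
no braid type relations, no theory of divided differences, no change of
coefficient ring and no prime ideals. Where \cite{Zh} assumes that $2\ttt$ is
regular, we only need $2$ to be regular.

Several of the devices we use are known. Removing terms by commutators is the
Dedekind--Artin proof of the independence of characters, and is common in the
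theory of Galois orders \cite{FO}. Passing from simple poles to a basis by means
of leading coefficients is due to Ginzburg, Kapranov and Vasserot
\cite[Lemma 2.8, Theorem 2.5]{GKV}, who work over $\mathbb C$ and make simple
poles part of their definition. The elements $\Phi_w$ below are the usual
intertwiners (cf.\ \cite{Lus}), and multiplying up to the longest element goes
back to \cite{Dem}. Our contribution is the choice of weights in Section 3,
which gives the pole bound whatever odd torsion $R$ has.

In Section 2 we fix notation and record a cancellation lemma. Section 3 contains
the pole bound. In Section 4 we recall the definition of $\HF$ and prove the
theorem.

\section{Formal group algebra and regular elements}

Let $F(x,y)=x+y+axy+\cdots$ be a one-dimensional commutative formal group law
over $R$, with formal inverse $\imath_Fx=-x+ax^2+\cdots$. Put
\[
\mu_F(x)=\tfrac{\imath_Fx}{-x}=1-ax+\cdots,\qquad
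\ka^F(x)=\tfrac1x+\tfrac1{\imath_Fx}=-a+\cdots.
\]
Take a reduced semisimple root datum of rank $n$, with lattice $\La$, roots
$\Sigma=\Sigma_+\sqcup\Sigma_-$ and simple roots $\al_1,\dots,\al_n$. Its Weyl
group $W$ has identity $e$, simple reflections $s_i$, length function $\ell$ and
longest element $w_0$. An element of a ring is \emph{regular} if it is not a
zero divisor. Throughout the paper we assume:
\begin{itemize}
\item[(H1)] $2$ is regular in $R$, and is invertible if the root datum has an
irreducible component $C_k^{sc}$, $k\ge1$;
\item[(H2)] either $\ka^F=0$, or $a$ is regular in $R$.
\end{itemize}
These are the hypotheses of \cite[Theorem 4.10]{Zh}, without the regularity of
$\ttt$.

Let $R_F=R\lbr x_\ga\rbr$, and let $S_0=R_F\lbr\La\rbr_F$ be the formal group
algebra over $R_F$. It is topologically generated by elements $x_\la$,
$\la\in\La$, subject to $x_0=0$ and $x_{\la+\nu}=F(x_\la,x_\nu)$. The group $W$
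acts on it $R_F$-linearly by $w(x_\la)=x_{w\la}$. If $\la_1,\dots,\la_n$ is a
basis of $\La$ and $y_i=x_{\la_i}$, then by \cite[Corollary 2.13]{CPZ}
\[
S_0=R_F\lbr y_1,\dots,y_n\rbr,\qquad
x_{\sum m_i\la_i}=\textstyle\sum m_iy_i+\text{terms of higher degree}.
\]
Degrees and constant terms in $S_0$ always refer to the $y_i$. Since
$F(x,y)-x$ is $y$ times a unit,
\begin{equation}\label{eq:diff}
x_\la-x_{\la-\be}\in x_\be S_0^\times\qquad(\la,\be\in\La).
\end{equation}
Taking $\la=0$ gives $x_{-\be}\in x_\be S_0^\times$.

Write a root as $\al=m\la_1$ with $\la_1$ primitive and $m\ge 1$. Any basis of
$\La$ that begins with $\la_1$ is called \emph{adapted} to $\al$. The integer
$m$ divides $\al^\vee(\al)=2$, and $m=2$ occurs only for a long root of a
component $C_k^{sc}$ \cite[Lemma 2.1]{CZZ}. In that case
$x_\al=y_1(2+\cdots)$ and $2\in R^\times$. So in all cases
$x_\al\in y_1S_0^\times$. Thus $x_\al$ is regular, and
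\begin{equation}\label{eq:quot}
S_0/x_\al S_0=R_F\lbr y_2,\dots,y_n\rbr.
\end{equation}

Comparing terms of lowest degree shows the following.
\begin{itemize}
\item[$(*)$] A power series is regular if its lowest homogeneous component is a
monomial with regular coefficient, for example if its constant term is regular.
\end{itemize}
In particular $\ka_\al=\ka^F(x_\al)$ is regular when $a$ is. We put $S=S_0$ if
$\ka^F=0$, and $S=S_0[\ka_\al^{-1}\mid\al\in\Sigma]$ if $a$ is regular. We put
$Q=S[x_\al^{-1}\mid\al\in\Sigma]$, so that $S_0\subseteq S\subseteq Q$. In
\cite{Zh} the rings $S$ and $Q$ are called $R_F\lbr\La\rbr_F^\ka$ and $Q'$. By
\eqref{eq:diff}, $s_\al$ acts trivially on the ring \eqref{eq:quot}, hence on
its localization $S/x_\al S$. In other words,
\begin{equation}\label{eq:div}
u-s_\al(u)\in x_\al S\qquad(u\in S).
\end{equation}

\begin{definition}
An element $g\in S$ is \emph{$\al$-regular} if $u\in S$ and $gu\in x_\al S$
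imply $u\in x_\al S$.
\end{definition}

Units are $\al$-regular, and so are products of $\al$-regular elements.
Localization preserves regularity, so $g\in S_0$ is $\al$-regular whenever
$(*)$ applies to its image in \eqref{eq:quot}.

\begin{lemma}\label{lem:cancel}
Let $q\in Q$. Suppose that for every root $\al$ there is an $\al$-regular
element $g_\al$ with $g_\al q\in S$. Then $q\in S$.
\end{lemma}

\begin{proof}
Choose roots $\be_1,\dots,\be_r$ with $u=x_{\be_1}\cdots x_{\be_r}q\in S$ and
$r$ minimal. If $r\ge1$, then $g_{\be_1}u\in x_{\be_1}S$, so
$u\in x_{\be_1}S$. Cancelling $x_{\be_1}$ contradicts minimality.
\end{proof}

\section{Twisted formal group algebra and simple poles}

Let $Q_W$ be the free left $Q$-module on $\{\de_w\}_{w\in W}$, with product
$q\de_w\,q'\de_{w'}=qw(q')\de_{ww'}$ and $\de_e=1$. It acts on $Q$ by
$q\de_w\cdot q'=qw(q')$. The set
\[
E=\{f\in Q_W\mid f\cdot S\subseteq S\}
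\]
is a subring that contains $S$ and every $\de_w$. In this section we bound the
poles of the elements of $E$.

For a root $\al$, put
\[
B_\al=\{\be\in\Sigma\mid \al^\vee(\be)=\be^\vee(\al)=-1,\ \al-\be\in3\La\}.
\]
This set accounts for the coincidences between divisors in characteristic $3$.
We use Minkowski's lemma \cite[\S1]{Se}: an element of finite order of
$GL_n(\Z)$ that is congruent to the identity modulo an odd prime is the
identity.

\begin{lemma}\label{lem:separate}
Let $\al$ be a root. Suppose that $v\in W$ is none of the elements
\begin{equation}\label{eq:list}
e,\quad s_\al,\qquad s_\be,\quad s_\be s_\al\quad(\be\in B_\al).
\end{equation}
Then $x_\la-x_{v\la}$ is $\al$-regular for some $\la\in\La$.
\end{lemma}

\begin{proof}
Let $p$ be an odd prime, and let $G\subseteq W$ be the subgroup of those $u$
with $(1-u)\La\subseteq\Z\al+p\La$. It contains $s_\al$. We first show that all
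its elements occur in \eqref{eq:list}.

Note that $\al\notin p\La$, because $\al^\vee(\al)=2$. An element $u\in G$ acts
on $\La/p\La$ by $\la\mapsto\la+\phi(\la)\al$ for a linear form $\phi$, so
$u\al\equiv\det(u)\al\pmod{p\La}$. If $u\al=\al$, then $u$ preserves
$\al^\vee$, so $2\phi=0$, and $u=e$ by Minkowski's lemma.

Now let $u\in G$ with $u\ne e$ and $\det u=1$, and put $\be=u^{-1}\al$. Then
$\be\equiv\al\pmod{p\La}$ and $\be\ne\pm\al$. The two roots have the same
length, so $\al^\vee(\be)=\be^\vee(\al)\in\{0,\pm1\}$. This integer is congruent
to $2$ modulo $p$. Hence it is $-1$, $p=3$ and $\be\in B_\al$. The elements $u$
and $s_\be s_\al$ of $G$ both send $\be$ to $\al$, so they are equal by the
previous paragraph. Multiplying on the right by $s_\al$, we see that the
elements of $G$ of determinant $-1$ occur in \eqref{eq:list} as well.

Write $\al=m\la_1$ as in Section 2, with $m\in\{1,2\}$, and put
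$\bar\La=\La/\Z\la_1$. By what we have shown, the image of $(1-v)\La$ in
$\bar\La$ is not contained in $p\bar\La$ for any odd prime $p$. Its first
elementary divisor is therefore $2^k$ for some $k\ge0$. So there are an adapted
basis and an element $\la\in\La$ with $\la-v\la\equiv2^k\la_2\pmod{\Z\la_1}$.
The image of $x_\la-x_{v\la}$ in \eqref{eq:quot} has lowest term $2^ky_2$, and
$(*)$ applies.
\end{proof}

\begin{prop}\label{prop:poles}
Put $x_+=\prod_{\be\in\Sigma_+}x_\be$. If $f=\sum_wf_w\de_w\in E$, then
$x_+f_w\in S$ for every $w\in W$.
\end{prop}

\begin{proof}
Replacing $f$ by $f\de_{w^{-1}}$, we may assume $w=e$. For $v\in W$ and
$\la\in\La$, the operation
\[
f\longmapsto fx_\la-x_{v\la}f=\sum_{u\in W}(x_{u\la}-x_{v\la})f_u\de_u
\]
preserves $E$ and rescales each coefficient. It kills $f_u$ whenever
$u\la=v\la$, and it multiplies $f_e$ by $x_\la-x_{v\la}$. Fix a root $\al$, and
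perform the following operations one after another.
\begin{itemize}
\item[(1)] For $v=s_\al$, take $\la=\al$. The multiplier is
$x_\al(1+\mu_F(x_\al))$. Its second factor has constant term $2$, so is
$\al$-regular.
\item[(2)] For $v=s_\be$ with $\be\in B_\al$, take $\la=(\al+2\be)/3\in\La$.
Then $\al^\vee(\la)=0$ and $\be^\vee(\la)=1$, so
$s_\be s_\al\la=s_\be\la=\la-\be$. This kills the coefficients of both $s_\be$
and $s_\be s_\al$. By \eqref{eq:diff}, the multiplier is $x_\be$ times a unit.
\item[(3)] For each $v$ not in \eqref{eq:list}, take $\la$ from
Lemma \ref{lem:separate}. The multiplier is $\al$-regular.
\end{itemize}
Only the coefficient of $\de_e$ survives, and we obtain
\[
g\,x_\al\prod_{\be\in B_\al}x_\be\cdot f_e\in E\cap Q=S
\]
with $g$ an $\al$-regular element. No two of the roots in $\{\al\}\cup B_\al$
are proportional, so $x_\al\prod_{\be\in B_\al}x_\be$ divides $x_+$ in $S$.
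Hence $g\,x_+f_e\in S$. As $\al$ was arbitrary, Lemma \ref{lem:cancel} gives
$x_+f_e\in S$.
\end{proof}

\section{Formal affine Hecke algebra and its structure theorem}

Put $\mu=\mu_F(x_\ga)$ and
$\Theta=\mu_F(x_\ga)-\mu_F(\imath_Fx_\ga)=-2ax_\ga+\cdots$, both in $R_F$. For a
root $\al$, put $\vartheta_\al=2x_\ga$ if $\ka^F=0$, and
$\vartheta_\al=\Theta/\ka_\al$ if $a$ is regular. Define
\[
T_i=\tfrac{\vartheta_{\al_i}}{x_{\al_i}}(1-\de_{s_i})+\mu\de_{s_i}\in Q_W .
\]
By \eqref{eq:div}, $T_i\in E$. For a sequence $I=(i_1,\dots,i_l)$ write
$T_I=T_{i_1}\cdots T_{i_l}$, and fix a reduced sequence $I_w$ for each $w\in W$.

\begin{definition}[\cite{HMSZ}, \cite{Zh}]
The \emph{formal affine Hecke algebra} $\HF$ is the subring of $Q_W$ generated
by $S$ and $T_1,\dots,T_n$. We also put
\[
\WHF=E\cap\sum_{w\in W}Q\,T_{I_w}.
\]
\end{definition}

For $\be\in\Sigma$, let $c_\be=\mu x_\be-\vartheta_\be$. Up to a unit of $S$,
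this is an element of $S_0$ with constant term $2x_\ga$ or $\Theta$. That
constant term is regular in $R_F$, by (H1), (H2) and $(*)$. Hence
\begin{equation}\label{eq:c}
c_\be\text{ is regular, and is $\al$-regular for every root }\al .
\end{equation}
Clearly $w(c_\be)=c_{w\be}$. Define
\[
\Phi_w=\Big(\prod_{\be\in\Sigma_+\cap w\Sigma_-}\frac{c_\be}{x_\be}\Big)\de_w,
\qquad\text{so that}\qquad
T_i=\frac{\vartheta_{\al_i}}{x_{\al_i}}+\Phi_{s_i}.
\]

\begin{lemma}\label{lem:triangular}
For every reduced sequence $I$ of $w$,
\begin{equation}\label{eq:triangular}
T_I\in\Phi_w+\sum_{\ell(v)<\ell(w)}Q\,\Phi_v .
\end{equation}
The $T_{I_w}$ are linearly independent over $Q$, and $\HF\subseteq\WHF$.
\end{lemma}

\begin{proof}
If $\ell(ws_i)>\ell(w)$, then
$\Sigma_+\cap ws_i\Sigma_-=(\Sigma_+\cap w\Sigma_-)\sqcup\{w\al_i\}$, so
$\Phi_w\Phi_{s_i}=\Phi_{ws_i}$. If $\ell(ws_i)<\ell(w)$, it follows that
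$\Phi_w\Phi_{s_i}=\Phi_{ws_i}\Phi_{s_i}^2$. This lies in $Q\Phi_{ws_i}$, because
$\Phi_{s_i}^2\in Q$ and $\Phi_vQ=Q\Phi_v$ for all $v$. In both cases
\[
\Phi_wT_i\in Q\,\Phi_w+Q\,\Phi_{ws_i},
\]
and in the first case the coefficient of $\Phi_{ws_i}$ is $1$. Induction on
$\ell(w)$ now gives \eqref{eq:triangular}.

By \eqref{eq:c}, the $\Phi_w$ are a basis of the left $Q$-module
$M=\sum_wQ\Phi_w$. By \eqref{eq:triangular}, so are the $T_{I_w}$. Finally, $M$
contains $1$ and is stable under right multiplication by $S$ and by each $T_i$.
Therefore $\HF\subseteq E\cap M=\WHF$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume \textup{(H1)} and \textup{(H2)}. Then $\WHF=\HF$, and
$\{T_{I_w}\}_{w\in W}$ is a basis of this algebra as a left $S$-module.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:triangular}, the $T_{I_w}$ are independent and
$\sum_wS\,T_{I_w}\subseteq\HF\subseteq\WHF$. It remains to show that if
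$f=\sum_vq_vT_{I_v}\in E$ with $q_v\in Q$, then every $q_v$ lies in $S$.

Suppose not. After subtracting the terms with $q_v\in S$, we may assume that no
nonzero $q_v$ lies in $S$. Take $w$ of maximal length with $q_w\ne0$. Let $J$ be
a reduced sequence of $w^{-1}w_0$; its length is $\ell(w_0)-\ell(w)$.

If $q_v\neq0$, then $T_{I_v}T_J$ is a product of at most $\ell(w_0)$ generators.
It can involve $\de_{w_0}$ only if the concatenation of $I_v$ and $J$ is a
reduced sequence of $w_0$, and this happens exactly when $v=w$. So by
\eqref{eq:triangular}, the coefficient of $\de_{w_0}$ in $fT_J\in E$ is
\[
q_w\prod_{\be\in\Sigma_+}\frac{c_\be}{x_\be}.
\]
Proposition \ref{prop:poles} gives $q_w\prod_{\be\in\Sigma_+}c_\be\in S$. By
\eqref{eq:c} and Lemma \ref{lem:cancel}, $q_w\in S$, a contradiction.
\end{proof}

\begin{remark}
Neither half of (H1) can be omitted. Take the additive law in rank one, and
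write $T=T_1$ and $X=x_\al^{-1}(1-\de_{s_\al})\in E$. Then $\HF=S\oplus ST$ and
$T-1=(2x_\ga-x_\al)X$. For $R=\mathbb F_2$ in type $A_1^{ad}$, the element
$x_\al^{-1}(T-1)=X$ lies in $\WHF$ but not in $\HF$. For $R=\Z$ in type
$C_1^{sc}$, with $\al=2\omega$, we have $\frac12=x_\omega/x_\al\in Q$, and the
same is true of $\frac12(T-1)=(x_\ga-x_\omega)X$.
\end{remark}

\end{document}
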